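\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\uk}{\underline{k}}
\newcommand{\ul}{\underline{\ell}}
\newcommand{\ut}{\underline{t}}
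\newcommand{\ui}{\underline{i}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Shuffle algebras and their RTT integral forms]
{Shuffle algebras and their RTT integral forms:\\ string conditions in all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shuffle algebra realization of the RTT integral form of $U_v^>(L\fg)$ for every simple Lie algebra $\fg$, including the five exceptional ones. The image is cut out by one type-independent requirement: when the variables of each color are specialized to strings, the numerator must be divisible by a product of quantum factorials. In classical types this replaces the conditions of Tsymbaliuk and Hu--Tsymbaliuk, which are indexed by all Kostant partitions. In types $ADE$ it identifies the RTT form with the loop-nilpotent $K$-theoretic Hall algebra. We also show that an order on the positive roots yields a PBWD basis for every choice of root vectors if and only if it is convex.
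\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Let $\fg$ be a simple Lie algebra, and let $U_v^>(L\fg)$ be the positive subalgebra of its quantum loop algebra in the new Drinfeld realization. Following ideas of Feigin--Odesskii, Enriquez~\cite{Enr00} mapped it to a shuffle algebra $S$ of symmetric rational functions. Negu\c{t}--Tsymbaliuk~\cite{NT21} proved that this map is an isomorphism of $\BQ(v)$-algebras:
\begin{equation}\label{eq:iso}
  \Psi\colon U_v^>(L\fg)\iso S.
\end{equation}

\medskip\noindent
The \emph{RTT integral form} $\CU_v^>(L\fg)$ is the $\BZ[v,v^{-1}]$-subalgebra generated by the rescaled root vectors $(v_\beta-v_\beta^{-1})E_{\beta,s}$. In type $A$ it is the form related to $K$-theoretic Coulomb branches~\cite{FT19}. Its image under \eqref{eq:iso} was described by Tsymbaliuk~\cite{Tsy18} in type $A_n$, and by Hu--Tsymbaliuk in type $B_n$~\cite{HT24} and types $C_n,D_n$~\cite{HT25}. These papers fix one convex order and construct a specialization map for each Kostant partition. They impose divisibility conditions on all these specializations, and obtain PBWD (Poincar\'e--Birkhoff--Witt--Drinfeld) bases along the way. Both the maps and the divisors are found type by type, and the RTT form is not treated in any exceptional type.

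\medskip\noindent
Our main result, Theorem~\ref{thm:main}, describes the image for every $\fg$. A function $F\in S$ lies in it if and only if its numerator becomes divisible by
\[
  \prod_{i,r}(1-v_i^2)(1-v_i^4)\cdots(1-v_i^{2t_{i,r}})
\]
whenever the variables of each color $i$ are arranged in geometric progressions of ratio $v_i^{-2}$ and lengths $t_{i,1},t_{i,2},\dots$. The edges of the Dynkin diagram play no role in this condition. In the language of~\cite{HT25}, the Kostant partition into simple roots suffices, and the conditions attached to all the others follow.

\medskip\noindent
Closely related string conditions, with further linear factors, define the integral shuffle algebras of Negu\c{t}~\cite{Neg24} and Jindal--Negu\c{t}~\cite{JN26a}. The latter authors identify theirs with the loop-nilpotent $K$-theoretic Hall algebra of a quiver. They note that they have not proved its equivalence with the type $A$ forms of~\cite{FT19,Tsy18}. Corollary~\ref{cor:hall} gives this equivalence in all types $ADE$. The cohomological analogue, for the Drinfeld--Gavarini dual of the Yangian, is in~\cite{JN26b}; see also~\cite{MW26}.

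\medskip\noindent
Our second result, Theorem~\ref{thm:pbwd}, determines how far the PBWD theorem for this form extends. For suitable root vectors, the factors may be ordered arbitrarily. One might expect the same for all root vectors, since it is true at $v=1$. This is false: the orders on the positive roots that work for all root vectors are exactly the convex ones. For any other order, the ordered monomials can fail to span even over $\BQ(v)$.

\medskip\noindent
The proofs take \eqref{eq:iso} as an input. We compare both sides of Theorem~\ref{thm:main} with the lattice dual to the Lusztig form, as suggested by Tsymbaliuk's type $A$ duality~\cite{Tsy19}. We use Beck's root vectors~\cite{Bec94a,Bec94b}, ordered along lines. Bases of this kind over $\BQ(v)$ appear in~\cite{NT21,KKMT24}. Their orthogonality is an instance of Negu\c{t}'s slope factorization (see~\cite{NT24,Zhu26}), which we derive with the constants we need. The quotients in Section~\ref{sec:pbwd} are modeled on the cuspidal theory of quiver Hecke algebras~\cite{BKM14}. In exceptional types we keep the name ``RTT'' by analogy, and make no claim about $R$-matrix presentations.

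\subsection{Outline of the paper}
\

\medskip\noindent
$\bullet$ Section~\ref{sec:pre} introduces the algebras and the root vectors, and states the results.

\medskip\noindent
$\bullet$ Section~\ref{sec:strings} describes all Laurent polynomials that satisfy the string conditions.

\medskip\noindent
$\bullet$ Section~\ref{sec:pairing} constructs orthogonal bases, and shows that the string conditions describe the lattice they span, see Propositions~\ref{prop:line} and~\ref{prop:LS}.

\medskip\noindent
$\bullet$ Section~\ref{sec:pbwd} passes to arbitrary root vectors and orders, and completes the proofs.

\section{Preliminaries}\label{sec:pre}

\subsection{Quantum loop algebras and shuffle algebras}

Put $\BA=\BZ[v,v^{-1}]$ and $\BK=\BQ(v)$. We write $\doteq$ for equality up to a factor in $\BA^\times=\pm v^{\BZ}$. Let $\fg$ have simple roots $\{\alpha_i\}_{i\in I}$, Cartan matrix $(a_{ij})$, positive roots $\Delta^+$, root lattice $Q\supset\BN^I$ and Weyl group $W$. Short roots have squared length $2$, and $\hgt(\uk)=|\uk|=\sum_i k_i$. Set
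\[
  v_\beta=v^{(\beta,\beta)/2},\qquad v_i=v_{\alpha_i},\qquad
  \langle m\rangle_u=u^m-u^{-m},\qquad [m]_u!=\prod_{r=1}^m\frac{\langle r\rangle_u}{\langle1\rangle_u}.
\]
The $\BK$-algebra $U=U_v^>(L\fg)$ is generated by the coefficients of $e_i(z)=\sum_{r\in\BZ}e_{i,r}z^{-r}$, with relations
\begin{gather}
  (z-v_i^{a_{ij}}w)e_i(z)e_j(w)=(v_i^{a_{ij}}z-w)e_j(w)e_i(z),\label{eq:quad}\\
  \Sym_{z_1,\dots,z_{1-a_{ij}}}\sum_{k=0}^{1-a_{ij}}(-1)^k\begin{bmatrix}1-a_{ij}\\k\end{bmatrix}_{v_i}
  e_i(z_1)\cdots e_i(z_k)e_j(w)e_i(z_{k+1})\cdots e_i(z_{1-a_{ij}})=0\quad(i\ne j).\notag
\end{gather}
It is graded by $\deg e_{i,r}=(\alpha_i,r)$. We call the two entries the \emph{weight} and the \emph{loop degree}, and indicate weight components by subscripts. For $y$ of weight $\beta\in\Delta^+$ put $y^{(k)}=y^k/[k]_{v_\beta}!$. The Lusztig form $\bU$ is the $\BA$-subalgebra generated by all $e_{i,r}^{(k)}$.

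The shuffle algebra is $S=\bigoplus_{\uk\in\BN^I}S_{\uk}$, where $S_{\uk}$ consists of the functions
\[
  F=\frac{f(\{x_{i,r}\}_{i\in I}^{1\le r\le k_i})}{\prod_{i<j}^{a_{ij}\neq0}\prod_{r,s}(x_{i,r}-x_{j,s})}.
\]
Here the \emph{numerator} $f$ is a Laurent polynomial over $\BK$, symmetric in the variables of each \emph{color} $i$. It must satisfy the \emph{wheel conditions}: for $a_{ij}<0$, it vanishes when
\[
  x_{i,1}=v_i^2x_{i,2}=\dots=v_i^{-2a_{ij}}x_{i,1-a_{ij}}=v_i^{-a_{ij}}x_{j,1}.
\]
Let $\Sym$ denote the sum over color-preserving permutations. The product of $F\in S_{\uk}$ and $F'\in S_{\ul}$ is
\[
  F\star F'=\frac{1}{\uk!\,\ul!}\Sym\Big(F(\{x_{i,r}\}_{r\le k_i})\,F'(\{x_{j,s}\}_{s>k_j})
  \prod_{i,j}\prod_{r\le k_i}^{s>k_j}\zeta_{ij}\Big(\frac{x_{i,r}}{x_{j,s}}\Big)\Big),\qquad
  \zeta_{ij}(z)=\frac{z-v^{-(\alpha_i,\alpha_j)}}{z-1}.
\]

\begin{Thm}[\cite{NT21}]\label{thm:NT}
The assignment $e_{i,r}\mapsto x_{i,1}^r$ defines an isomorphism $\Psi\colon U\iso S$.
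\end{Thm}

\subsection{Root vectors}

Let $V=\Hom(Q,\BR)\supset P=\Hom(Q,\BZ)$. Each $\lambda\in P$ gives a \emph{shift} automorphism $\tau_\lambda\colon e_{i,r}\mapsto e_{i,r+\lambda(\alpha_i)}$ of $U$. We view the affine root $\beta+s\delta$ as the function $p\mapsto s-p(\beta)$ on $V$, with zero set $H_{\beta,s}$. These hyperplanes cut $V$ into alcoves, whose (relatively open) faces of codimension one are called \emph{panels}. Let $\CA_0$ be the alcove on which the affine simple roots $\alpha_j$, $j\in I\sqcup\{0\}$, are positive. The group $\widetilde W=W\ltimes P$ acts on $V$, and the translation $t_\lambda$ sends $\beta+s\delta$ to $\beta+(s+\lambda(\beta))\delta$.

Let $\hU$ be the untwisted Drinfeld--Jimbo quantum affine algebra, without degree operator. Let $\hU^+$ be the subalgebra generated by its Chevalley generators $E_j$. Write $T_j$ for the automorphism $T'_{j,-1}$ of~\cite[\S37.1]{Lus93}. Define $T_w$ for $w\in\widetilde W$ through reduced expressions, with elements of length zero acting by diagram automorphisms. Our $T_j$ are inverse to those of~\cite{BCP99}.

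\begin{Thm}[\cite{Bec94a}; see \cite{Her05,Dam15} for injectivity]\label{thm:Beck}
There is an embedding $U\subset\hU$ with $e_{i,0}=E_i$ such that, for dominant $\lambda\in P$, the map $T_{t_\lambda}$ acts on each weight component of $U$ as $\pm\tau_\lambda$.
\end{Thm}

Let $N(u)$ be the set of positive affine roots that $u^{-1}$ makes negative. Recall that $T_{wu}=T_wT_u$ if $wN(u)$ consists of positive roots. For $\lambda$ sufficiently dominant we have $N(t_\lambda w)\subset\Delta^++\BN\delta$. Hence $\Theta_w:=T_{t_\lambda}^{-1}T_{t_\lambda w}$ does not depend on such $\lambda$, and
\begin{equation}\label{eq:Theta}
  \Theta_{t_\mu w}=\Theta_{t_\mu}\Theta_w\quad(\mu\in P),\qquad\quad
  \Theta_{wu}=\Theta_wT_u\quad\text{if }wN(u)\subset\Delta^++\BZ\delta.
\end{equation}

Let $\pi\subset H_{\beta,s}$ be a panel, with $\beta\in\Delta^+$. Let $w\CA_0$ be the adjacent alcove on which $\beta+s\delta$ is positive, so that $\beta+s\delta=w\alpha_j$ for some $j$. We define the \emph{root vectors}
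\[
  E_\pi:=\Theta_w(E_j),\qquad \CE_\pi:=\langle1\rangle_{v_\beta}E_\pi.
\]
The element $w$ is unique up to a factor of length zero, which does not affect $E_\pi$. Proposition~\ref{prop:root} will show that $E_\pi$ lies in $U$ and has degree $(\beta,s)$. By \eqref{eq:Theta}, $E_{\pi+\lambda}=\pm\tau_\lambda(E_\pi)$, and the panels adjacent to $0$ give Lusztig's root vectors of $U_v(\fg)$ for all reduced words. The generators of the RTT form in~\cite{HT25} are shifts of rescaled Lusztig root vectors (see \S2.3 there). They are therefore among the $\CE_\pi$, up to units.

A \emph{choice of root vectors} is a choice of one panel $\pi_{\beta,s}\subset H_{\beta,s}$ for each $(\beta,s)\in\Delta^+\times\BZ$. No compatibility between the panels is required. We write $E_{\beta,s}$ and $\CE_{\beta,s}$ for the chosen vectors.

\subsection{The RTT integral form}

\begin{Def}
Given a choice of root vectors, the \textbf{RTT integral form} $\CU=\CU_v^>(L\fg)$ is the $\BA$-subalgebra of $U$ generated by the elements $\CE_{\beta,s}$.
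\end{Def}

A \emph{multipartition} $\ut$ of $\uk$ consists of a partition $t_{i,1}\ge t_{i,2}\ge\cdots$ of each $k_i$. The \emph{string specialization} $\varpi_{\ut}$ splits the variables of color $i$ into groups of sizes $t_{i,r}$, and sends the $r$-th group to the string
\[
  z_{i,r},\ v_i^{-2}z_{i,r},\ \dots,\ v_i^{-2(t_{i,r}-1)}z_{i,r}.
\]
We say that $f$ satisfies the \textbf{string conditions} if
\begin{equation}\label{eq:string}
  \varpi_{\ut}(f)\in c_{\ut}\cdot\BA[\{z_{i,r}^{\pm1}\}]\quad\text{for all }\ut,\qquad\text{where}\quad
  c_{\ut}=\prod_{i,r}\langle1\rangle_{v_i}\langle2\rangle_{v_i}\cdots\langle t_{i,r}\rangle_{v_i}.
\end{equation}
Let $\CS_{\uk}\subset S_{\uk}$ consist of the functions whose numerator satisfies \eqref{eq:string}, and put $\CS=\bigoplus_{\uk}\CS_{\uk}$.

\begin{Thm}\label{thm:main}
For every simple $\fg$ and every choice of root vectors, $\Psi$ restricts to an $\BA$-algebra isomorphism $\CU\iso\CS$. In particular, $\CU$ does not depend on the choice.
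\end{Thm}

\begin{Cor}\label{cor:hall}
Let $\fg$ be of type $ADE$, and orient its Dynkin diagram. Consider the loop-nilpotent $K$-theoretic Hall algebra of~\cite{JN26a} for this quiver, with parameters $q=v^{-2}$ and $t_\alpha=v^{-1}$. Rescale the product of its components $\uk,\ul$ by $v^{\sum_{i\to j}k_i\ell_j-2\sum_ik_i\ell_i}$. The resulting $\BA$-algebra is isomorphic to $\CU$.
\end{Cor}

\subsection{PBWD bases}

Given a total order on $\Delta^+\times\BZ$, an \emph{ordered monomial} in a family $\{x_{\beta,s}\}$ is a product of its members with nondecreasing indices. A total order on $\Delta^+$ is always extended to $\Delta^+\times\BZ$ lexicographically. It is \emph{convex} if $\alpha+\gamma$ lies between $\alpha$ and $\gamma$ whenever all three are positive roots.

\begin{Thm}\label{thm:pbwd}
Let $\fg$ be any simple Lie algebra.

\noindent
(a) There is a choice of root vectors such that the ordered monomials in the $\CE_{\beta,s}$ form an $\BA$-basis of $\CU$ for every total order on $\Delta^+\times\BZ$.

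\noindent
(b) For a convex order on $\Delta^+$, they form an $\BA$-basis of $\CU$ for every choice of root vectors. More generally, let $x_{\beta,s}\in\CU$ be any elements of degrees $(\beta,s)$. The ordered monomials in them form an $\BA$-basis if and only if the coefficient of $\CE_{\beta,s}$ in each $x_{\beta,s}$, with respect to the preceding basis, lies in $\BA^\times$.

\noindent
(c) Fix a nonconvex order on $\Delta^+$ and any choice of root vectors. For one root $\beta$, the vectors $E_{\beta,s}$ can be replaced by shifts of the same degrees so that the ordered monomials do not span $U$ over $\BK$.
\end{Thm}

\section{String specializations}\label{sec:strings}

\subsection{Solving the string conditions}

Put $q_i=v_i^{-2}$. Let $J_{\uk}$ be the set of Laurent polynomials
\begin{equation}\label{eq:J}
  \prod_i\langle1\rangle_{v_i}^{k_i}\cdot\Sym\Big(g\prod_i\prod_{a<b}\frac{x_{i,a}-q_ix_{i,b}}{x_{i,a}-x_{i,b}}\Big),
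  \qquad g\in\BA[\{x_{i,a}^{\pm1}\}].
\end{equation}
It is spanned by products of elements of the one-color modules $J_{k_i\alpha_i}$. For one color, the next result is the $\mathfrak{sl}_2$ case of~\cite{Tsy18}. We prove it by the filtration argument of~\cite{FHHSY09,JN26a}. It involves only the numbers $q_i$, so it also holds when the colors are replaced by any finite family of blocks of variables, each block being of one color.

\begin{Prop}\label{prop:J}
A color-symmetric Laurent polynomial satisfies \eqref{eq:string} if and only if it lies in $J_{\uk}$.
\end{Prop}

\begin{proof}
We write $q$ for $q_i$ when working in color $i$. Apply $\varpi_{\ut}$ to \eqref{eq:J}. A summand vanishes unless each string appears in the order $z,qz,q^2z,\dots$. In that case the factors internal to a string of length $t$ give
\[
  \prod_{0\le a<b<t}\frac{1-q^{b-a+1}}{1-q^{b-a}}\doteq[t]_{v_i}!.
\]
The remaining denominators are primitive linear forms over $\BA$. Hence Gauss's lemma gives \eqref{eq:string}.

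For the converse, extend the componentwise dominance order on multipartitions to a total order. Suppose that $f$ satisfies \eqref{eq:string} and that $\varpi_{\ut'}(f)=0$ for all $\ut'>\ut$. We will find $M\in J_{\uk}$ with $\varpi_{\ut'}(f-M)=0$ for all $\ut'\ge\ut$. Descending induction then finishes the proof, since the specialization for the smallest multipartition is injective.

Number the variables of color $i$ column by column in the Young diagram with rows $t_{i,r}$. Let $G$ be a Laurent polynomial over $\BA$ that is symmetric in each column. In \eqref{eq:J}, take $g$ to be $G$ times the factors $x_{i,a}(x_{i,b}-qx_{i,a})$ for all $a<b$ in a common column. Symmetrizing within the columns first, we obtain
\begin{equation}\label{eq:M}
  M=\prod_i\langle1\rangle_{v_i}^{k_i}\cdot\sum\ G\prod_{\substack{x\ne y\\ \text{in one column}}}(x-qy)
  \prod_{x\text{ left of }y}\frac{x-qy}{x-y}\ \in J_{\uk}.
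\end{equation}
The sum is over all distributions of the variables among the columns, and the products are over ordered pairs of one color.

A summand survives $\varpi_{\ut'}$ only if each string moves strictly to the right. Then the $m$ longest strings of color $i$ occupy at most $m$ boxes in each column, so $\sum_{r\le m}t'_{i,r}\le\sum_{r\le m}t_{i,r}$. Thus $\varpi_{\ut'}(M)=0$ for $\ut'>\ut$. For $\ut'=\ut$, only the summand in which the $r$-th string occupies the first $t_{i,r}$ columns survives. In it, the factors between this string and a variable $y$ of a later string telescope to a unit times $(y-q^{-1}z_{i,r})(y-q^{t_{i,r}}z_{i,r})$. Therefore
\[
  \varpi_{\ut}(M)\doteq c_{\ut}\,L\,\varpi_{\ut}(G),\qquad
  L=\prod_i\prod_{r<r'}\prod_{b=0}^{t_{i,r'}-1}(q^bz_{i,r'}-q^{-1}z_{i,r})(q^bz_{i,r'}-q^{t_{i,r}}z_{i,r}),
\]
with a unit that does not depend on $G$.

The linear factors of $L$ are pairwise nonproportional. On the zero set of each of them, an initial or final segment of string $r'$ prolongs string $r$. This produces a larger multipartition, so $\varpi_{\ut}(f)$ vanishes there. By \eqref{eq:string} and Gauss's lemma, $\varpi_{\ut}(f)=c_{\ut}LG_0$ with $G_0$ a Laurent polynomial over $\BA$. The case $G=1$ shows that $L$ is invariant under permutations of strings of equal color and length. Hence so is $G_0$.

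Finally, the elements $\varpi_{\ut}(G)$ form a ring containing all symmetric Laurent polynomials in $z_{i,1},\dots,z_{i,n}$ for each column height $n$. Divide $\prod_{r\le n}(1+uz_{i,r})$ by the same product for the next smaller height $n'$. The coefficients show that this ring contains all symmetric Laurent polynomials in $z_{i,n'+1},\dots,z_{i,n}$. So it contains $G_0$.
\end{proof}

\begin{Cor}\label{cor:alg}
$\CS$ is an $\BA$-subalgebra of $S$.
\end{Cor}

\begin{proof}
The factors $\zeta_{ij}$ with $i\ne j$ contribute to the numerator of $F\star F'$ a polynomial over $\BA$ that is color-symmetric in each of the two groups of variables. Hence, if the numerators of $F$ and $F'$ have the form \eqref{eq:J}, so does that of $F\star F'$.
\end{proof}

\subsection{Simply laced types}

\begin{proof}[Proof of Corollary~\ref{cor:hall}, assuming Theorem~\ref{thm:main}]
Put $q=v^{-2}$. Consider the functions with numerators
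\begin{equation}\label{eq:mono}
  G\prod_i\prod_{1\le a,b\le k_i}(x_{i,a}-qx_{i,b}),\qquad G\text{ a color-symmetric Laurent polynomial over }\BA.
\end{equation}
These numerators are divisible by $\langle1\rangle_v^{|\uk|}$ and vanish on every string of length two, so the functions lie in $\CS$. We check that they generate $\CS$, as in~\cite{JN26a,JN26b}.

Repeat the proof of Proposition~\ref{prop:J} for $F\in\CS$. This time let $M$ be the numerator of a linear combination of shuffle products of the functions \eqref{eq:mono}, where the $c$-th factor carries the $c$-th columns of all colors. The summands of \eqref{eq:M} acquire, up to sign, a factor $x-vy$ for each $x$ left of $y$ of adjacent color. Take two strings of adjacent colors. Let the first be $z,\dots,q^{t-1}z$, and let the second have length at most $t$. Each variable $y$ of the second string contributes the new factor $\prod_{a=0}^{t-2}(y-v^{-1}q^az)$, up to a unit. The wheel conditions show that $f$ is divisible by all these factors as soon as the first string is specialized. Factors from different pairs of strings are coprime. So the proof goes through with these factors included in $L$.

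Multiplication by $\prod_{i\to j}\prod_{a,b}(1-x_{i,a}/x_{j,b})$ turns $\star$ into the shuffle product whose kernels for the pairs $(i,i)$, $(i,j)$, $(j,i)$, where $i\to j$, are
\[
  v^{-2}\cdot\frac{1-v^2z}{1-z},\qquad v\cdot(1-v^{-1}z),\qquad 1-vz^{-1}.
\]
Apart from the two displayed prefactors, these are the kernels of~\cite{JN26a}. By \cite[Theorems 2.6 and 2.7]{JN26a}, the Hall algebra is the $\BA$-subalgebra generated by the polynomials \eqref{eq:mono} under their product. The hypotheses there hold because the quiver has no loops or multiple edges and $q$ is not a root of unity.
\end{proof}

\section{Orthogonal bases and their shuffle realization}\label{sec:pairing}

\subsection{The pairing}

We use a symmetric version of the pairing of~\cite{Enr00,NT21}. For $\ui=(i_1,\dots,i_n)$ and $x\in U$ of weight $\sum_a\alpha_{i_a}$, let
\[
  R_{\ui}(x)=\frac{\Psi(x)(z_1,\dots,z_n)}{\prod_{a<b}\zeta_{i_ai_b}(z_a/z_b)},\qquad\text{expanded in }|z_1|\ll\dots\ll|z_n|,
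\]
where $z_a$ has color $i_a$. For other weights put $R_{\ui}(x)=0$. We pair $x$ with a \emph{word} by
\[
  (x,e_{i_1,r_1}\cdots e_{i_n,r_n})=\prod_a(1-v_{i_a}^{-2})^{-1}\cdot
  \big(\text{coefficient of }z_1^{r_1}\cdots z_n^{r_n}\text{ in }R_{\ui}(x)\big).
\]
The definition of $\star$ gives
\begin{equation}\label{eq:prod}
  R_{\ui}(x_1\cdots x_m)=\sum_{\sigma\colon\{1,\dots,n\}\to\{1,\dots,m\}}\ \prod_{c=1}^mR_{\ui|_{\sigma^{-1}(c)}}(x_c)
  \prod_{\substack{a<b\\ \sigma(a)>\sigma(b)}}\frac{v^{(\alpha_{i_a},\alpha_{i_b})}-z_a/z_b}{1-v^{(\alpha_{i_a},\alpha_{i_b})}z_a/z_b}.
\end{equation}
Taking the $x_c$ to be generators, we get a formula for the pairing of two words. It is unchanged if we interchange the words, invert $\sigma$, and replace $z_a$ by $z_{\sigma(a)}^{-1}$. Thus $(\cdot,\cdot)$ is a well-defined symmetric form on $U$. Components of different degrees are orthogonal. Since $R_{\ui}(x)$ is a Laurent polynomial times a power series in the $z_a/z_b$ with $a<b$, each $x$ has a constant $C_x$ such that
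\begin{equation}\label{eq:bound}
  (x,yy')=0\quad\text{whenever $y$ has loop degree less than }-C_x.
\end{equation}

For $p\in V$, the \emph{$p$-excess} of a word or an element of degree $(\uk,d)$ is $d-p(\uk)$. Call a homogeneous $x$ \emph{$p$-positive} if, in every word that pairs nontrivially with $x$, all prefixes have $p$-excess at least $0$. Call it \emph{strictly} $p$-positive if, moreover, the proper nonempty prefixes have positive excess.

\begin{Lem}\label{lem:pos}
(a) The set of $p$ for which $x$ is $p$-positive is closed and convex. Products of $p$-positive elements are $p$-positive.

\noindent
(b) Let $x$ have degree $(\beta,s)$ with $\beta\in\Delta^+$. If $x$ is $p'$-positive for all $p'$ in a neighborhood of $p$ in $H_{\beta,s}$, then $x$ is strictly $p$-positive.

\noindent
(c) Let $x_1,\dots,x_m$ be strictly $p$-positive of weights $\uk_1,\dots,\uk_m$, and let $y$ have $p$-excess $0$. Then
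\begin{equation}\label{eq:rec}
  (x_1\cdots x_m,yy')=\sum_{X\subset\{1,\dots,m\}}v^{\sum_{c'<c,\ c'\notin X,\ c\in X}(\uk_{c'},\uk_c)}
  \Big(\prod_{c\in X}x_c,y\Big)\Big(\prod_{c\notin X}x_c,y'\Big).
\end{equation}
\end{Lem}

\begin{proof}
Positivity is a system of weak linear inequalities on $p$. In a term of \eqref{eq:prod}, the excess of the prefix of length $n'$ is a sum of two contributions. One is the sum of the excesses of the induced prefixes for the $x_c$. The other is the total exponent of the ratios $z_a/z_b$ with $a\le n'<b$ taken from the last product. This proves (a).

In (c) all these nonnegative contributions must vanish. So each $x_c$ goes entirely into the prefix or entirely into the suffix, and the factors with $a\le n'<b$ contribute their constant terms. This gives \eqref{eq:rec}.

In (b), a prefix of $p$-excess $0$ has excess $0$ on all of $H_{\beta,s}$. Its weight is then proportional to $\beta$. Since $\beta$ is primitive in $Q$, the weight is $0$ or $\beta$.
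\end{proof}

\subsection{Root vectors of a reduced word}

Let $s_{j_1}\cdots s_{j_m}$ be a reduced word in the affine Weyl group. Put $y_k=T_{j_1}\cdots T_{j_{k-1}}(E_{j_k})$, and let $\gamma_k$ be its affine weight. Let $\widehat{\bU}^+$ be the $\BA$-algebra generated by the $E_j^{(n)}$. We recall three facts from \cite[Chapters 38--41]{Lus93} and~\cite{LS91,Bec94b}.

\smallskip\noindent
(L1) We have $y_k^{(n)}\in\widehat{\bU}^+$, and the ordered monomials $y_1^{(n_1)}\cdots y_m^{(n_m)}$ are linearly independent. If $\gamma_k=\alpha_j$, then $y_k=E_j$.

\smallskip\noindent
(L2) For $k<l$, the element $y_ly_k-v^{(\gamma_k,\gamma_l)}y_ky_l$ is a $\BK$-linear combination of ordered monomials in $y_{k+1},\dots,y_{l-1}$. In particular, the ordered monomials span a $\BK$-subalgebra.

\smallskip\noindent
(L3) Let the word represent the longest element of a finite subgroup $\langle s_j,s_{j'}\rangle$, and let $\bff$ be the subalgebra generated by $E_j,E_{j'}$. Lusztig's form on $\bff$ is the graded form determined by $(E_j,E_j)=(1-v_j^{-2})^{-1}$, the same for $j'$, and the recursion \eqref{eq:rec} with generators $x_c$. It satisfies $(y_k,y_k)=(1-v_{\gamma_k}^{-2})^{-1}$. The lattice $\bff^\vee$ dual to $\bff\cap\widehat{\bU}^+$ is an $\BA$-subalgebra, and the ordered monomials in the $\langle1\rangle_{v_{\gamma_k}}y_k$ form a basis of it.

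\smallskip
The next lemma is also standard, cf.~\cite{BCP99}.

\begin{Lem}\label{lem:int}
The $\BA$-span of the monomials $y_1^{(n_1)}\cdots y_m^{(n_m)}$ is a subalgebra.
\end{Lem}

\begin{proof}
By (L1) and (L2), it suffices to show that a $\BK$-linear combination $x$ of them that lies in $\widehat{\bU}^+$ has coefficients in $\BA$. Put $j=j_1$ and write $x=\sum_{n\le N}E_j^{(n)}T_j(x_n)$, where the $x_n$ are such combinations for $s_{j_2}\cdots s_{j_m}$. The twisted derivation ${}_jr$ preserves $\widehat{\bU}^+$, and it kills $\hU^+\cap T_j(\hU^+)$ by~\cite[38.1.6]{Lus93}. Hence $T_j(x_N)\doteq({}_jr)^N(x)\in\widehat{\bU}^+$. The map $T_j^{-1}$ preserves the divided power form of $\hU$, whose intersection with $\hU^+$ is $\widehat{\bU}^+$. So $x_N\in\widehat{\bU}^+$. Now induct on $m$ and $N$.
\end{proof}

Let $Z$ be a face of codimension two of the alcove decomposition. The roots in $\Delta^++\BZ\delta$ that vanish on $Z$ form a positive system $\Phi_Z$ of a finite root system of rank two. Let $w\CA_0$ be the alcove adjacent to $Z$ on which they are all positive. The simple roots of $\Phi_Z$ are $\sa=w\alpha_j$ and $\sfb=w\alpha_{j'}$ for some $j,j'$. Each hyperplane through $Z$ contains two panels adjacent to $Z$. By \eqref{eq:Theta}:
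\begin{equation}\label{eq:rank2}
  \parbox{0.85\textwidth}{the root vectors of these two panels are the images under $\Theta_w$ of the two vectors $y_k\in\bff$ of the corresponding weight, one for each of the two reduced words in (L3).}
\end{equation}
By (L1), the two vectors coincide for the roots $\sa$ and $\sfb$. We denote them by $E_\sa$ and $E_\sfb$.

\begin{Prop}\label{prop:root}
Let $\pi\subset H_{\beta,s}$ be a panel. Then $E_\pi\in U$ has degree $(\beta,s)$, and $E_\pi=\pm e_{i,s}$ if $\beta=\alpha_i$. Moreover:

\noindent
(a) $E_\pi^{(n)}\in\bU$ for all $n$;

\noindent
(b) $E_\pi$ is $p$-positive for all $p$ in the closure of $\pi$;

\noindent
(c) $(E_\pi,E_\pi)=(1-v_\beta^{-2})^{-1}$.
\end{Prop}

\begin{proof}
Call a face $Z\subset H_{\beta,s}$ of codimension two \emph{essential} if $\beta+s\delta$ is not simple in $\Phi_Z$. As we move inside $H_{\beta,s}$, the root vector can change only across essential faces. For $\beta=\alpha_i$ there are none. Hence $E_\pi$ can be computed on a translate of a panel of $\CA_0$, and it equals $\pm e_{i,s}$. All claims follow in this case.

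We continue by induction on the height. Write $\beta=\alpha+\gamma$ with $\alpha,\gamma\in\Delta^+$. Take a general line in $H_{\beta,s}$ through a general point $p\in\pi$. Every point of the line at which $\alpha$ takes an integer value lies on an essential face. So, moving from $p$ in either direction, we reach a first essential face, at points $p^+$ and $p^-$.

At each of these two faces, \eqref{eq:rank2} expresses $E_\pi$ as $\Theta_w(y_k)$. This is a polynomial in $E_\sa,E_\sfb$, whose weights have smaller height. Thus $E_\pi\in U$ has degree $(\beta,s)$, and (a) follows from (L1) for $\bff$. By induction and Lemma~\ref{lem:pos}(a), $E_\pi$ is $p^+$-positive and $p^-$-positive. Convexity gives $p$-positivity, and closedness gives (b).

The vector $E_\sa$ belongs to the panels on both sides of the face through $p^+$. By Lemma~\ref{lem:pos}(b) it is strictly $p^+$-positive, and so is $E_\sfb$. By \eqref{eq:rec} and induction, the pullback of our form along $\Theta_w\colon\bff\to U$ is Lusztig's form. Now (c) follows from (L3).
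\end{proof}

\subsection{Bases along a line}

A \emph{generic line} is a line $p+\BR\cdot\hgt\subset V$ that meets no face of codimension at least two. Their union is dense in $V$ and meets every panel. A generic line crosses each $H_{\beta,s}$ exactly once. It therefore determines a choice of root vectors, and orders $\Delta^+\times\BZ$ by the order of crossing in the direction $\hgt$. Put
\[
  \CL=\{x\in U\mid(x,\bU)\subset\BA\}.
\]

\begin{Prop}\label{prop:line}
For every generic line, the ordered monomials in the $\CE_\pi$ form an orthogonal $\BK$-basis of $U$ and an $\BA$-basis of $\CL$. Up to units, the dual basis consists of the ordered monomials in divided powers of the $E_\pi$, and it is an $\BA$-basis of $\bU$.
\end{Prop}

\begin{proof}
Let $\pi_k$, $k\in\BZ$, be the successive panels, crossed at the points $p_k$. A finite segment of the line gives a minimal gallery. By \eqref{eq:Theta}, its root vectors are the images under one $\Theta_w$ of the vectors $y_k$ of a reduced word. By Lemma~\ref{lem:int}, the $\BA$-span of the ordered monomials in divided powers is a subalgebra. By Proposition~\ref{prop:root}, it lies in $\bU$ and contains all $e_{i,r}^{(n)}$. So it equals $\bU$.

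For $k\ge l$, the vector $E_{\pi_k}$ is strictly $p_l$-positive. For $k=l$ this is Lemma~\ref{lem:pos}(b). For $k>l$ it holds because $p_k-p_l$ is a positive multiple of $\hgt$, and in this case $E_{\pi_k}$ also has positive $p_l$-excess. Put $E=E_{\pi_l}$, of weight $\beta$. Let $x$ be a monomial in the $E_{\pi_k}$ with $k>l$. Then \eqref{eq:rec} gives
\[
  (E^nx,Ey')=\frac{1+v_\beta^2+\dots+v_\beta^{2n-2}}{1-v_\beta^{-2}}\,(E^{n-1}x,y'),
\]
where the right side is $0$ for $n=0$. Given two ordered monomials, apply this repeatedly, with $l$ the smallest index occurring in either. We find that distinct ordered monomials are orthogonal, and that
\[
  \Big(\prod_k\CE_{\pi_k}^{n_k},\ \prod_kE_{\pi_k}^{(n_k)}\Big)\doteq1.
\]
All the claims follow.
\end{proof}

\begin{Prop}\label{prop:LS}
$\Psi(\CL)=\CS$. In particular, $\CL$ is an $\BA$-subalgebra containing every $\CE_\pi$.
\end{Prop}

\begin{proof}
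By \eqref{eq:quad}, any monomial in the $e_{i,r}$ with $i$ fixed is an $\BA$-linear combination of ordered ones. Hence Proposition~\ref{prop:line} gives $\Psi(\CL_{n\alpha_i})=J_{n\alpha_i}$.

Let $x\in U_{\uk}$, and let $f$ be the numerator of $\Psi(x)$. Split the variables into an ordered list of blocks $X_1,\dots,X_m$, where $X_a$ consists of $n_a$ variables of one color $i_a$. Expand
\[
  R=\Psi(x)\Big/\prod_{a<b}\ \prod_{z\in X_a,\,z'\in X_b}\zeta_{i_ai_b}(z/z')\qquad\text{in }|X_1|\ll\dots\ll|X_m|.
\]
Its component of degree $d_a$ in each $X_a$ is a block-symmetric Laurent polynomial $R_{d_1,\dots,d_m}$. We regard it as an element of $\bigotimes_aU_{n_a\alpha_{i_a}}$. For $y_a$ of degree $(n_a\alpha_{i_a},d_a)$, the definition of the pairing gives
\[
  (x,y_1\cdots y_m)=(R_{d_1,\dots,d_m},\ y_1\otimes\dots\otimes y_m).
\]
Such products with $y_a\in\bU$ span $\bU$. By the one-color case and Proposition~\ref{prop:J}, we conclude that $x\in\CL$ if and only if the following holds: for every splitting, each component of $R$ satisfies the string conditions for strings lying inside the blocks.

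These conditions pass to block-homogeneous components. They are also preserved under multiplication by block-symmetric Laurent polynomials over $\BA$. Now $R$ is $f$ times a series whose components are such polynomials. So \eqref{eq:string} for $f$ implies $x\in\CL$.

Conversely, let $x\in\CL$, and take the blocks to be the colors. Then
\[
  f=R\cdot\prod_{i<j}^{a_{ij}\ne0}\prod_{r,s}(x_{i,r}-v^{-(\alpha_i,\alpha_j)}x_{j,s}),
\]
so $f$ satisfies \eqref{eq:string}. Theorem~\ref{thm:NT} now gives $\Psi(\CL)=\CS$. The last assertion follows from Corollary~\ref{cor:alg} and Proposition~\ref{prop:line}.
\end{proof}

\subsection{The classical limit}\label{ssec:limit}

Put $\epsilon=v-1$, $\CO=\BQ[v]_{(\epsilon)}$ and $\bU_\CO=\CO\cdot\bU$. At $v=1$, the divided power form of $\hU$ maps to the enveloping algebra of the affine Lie algebra, and the $T_j$ become lifts of the simple reflections. Hence $E_\pi$ maps to a nonzero multiple of a root vector $X_{\beta,s}$ for $\beta+s\delta$. The $X_{\beta,s}$ with $\beta\in\Delta^+$ span a Lie subalgebra. By Proposition~\ref{prop:line}, $\bU_\CO/\epsilon\bU_\CO$ is its enveloping algebra.

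By the classical PBW theorem, for any choice of root vectors and any order, the ordered monomials in the $E_{\beta,s}$ are linearly independent modulo $\epsilon$. Clearing powers of $\epsilon$, we obtain:
\begin{equation}\label{eq:indep}
  \parbox{0.85\textwidth}{the ordered monomials in the $E_{\beta,s}$ are linearly independent over $\BK$; if they span $U$, then they form an $\CO$-basis of $\bU_\CO$.}
\end{equation}
The same holds if each $E_{\beta,s}$ is replaced by an element of $\CO^\times E_{\beta,s}+\epsilon\bU_\CO$.

\section{PBWD bases of the RTT integral form}\label{sec:pbwd}

\subsection{Reordering}

\begin{Lem}\label{lem:reorder}
The basis of $\CL$ attached to a generic line remains a basis if the factors of each monomial are rearranged arbitrarily. The same holds for the bases of $\bff^\vee$ in \emph{(L3)}.
\end{Lem}

\begin{proof}
In both cases the generators satisfy (L2). The coefficients lie in $\BA$, because the lattice is an algebra. Fix a finite interval of indices, and order multiplicity vectors on it lexicographically. By (L2), interchanging two adjacent factors multiplies a product by a unit and adds products with smaller multiplicity vectors. By induction, any product equals a unit times the ordered monomial with the same multiplicities, plus an $\BA$-linear combination of smaller ordered monomials. So the transition matrix is triangular with unit diagonal, on a well-ordered set.
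\end{proof}

\subsection{Convex orders}

For $\theta\in V$, consider the right ideal
\[
  \CL^\theta=\sum_{\theta(\ul)>0}\CL_{\ul}\,\CL.
\]

\begin{Lem}\label{lem:key}
(a) If $\theta(\uk)=0$, then $\CL_{\uk}$ is spanned modulo $\CL^\theta$ by monomials in the $\CE_\pi$ that are ordered along generic lines and involve only roots $\beta$ with $\theta(\beta)=0$.

\noindent
(b) $\CL^\theta=\sum_{\beta\in\Delta^+,\ \theta(\beta)>0}\CL_\beta\,\CL$.
\end{Lem}

\begin{proof}
(a) Let $x\in\CL$ have degree $(\uk,d)$ with $\uk\ne0$. Expand $x$ along a generic line through a point $N\theta+\eta$, where $N$ is large and $|\eta(\alpha_i)|\le1$ for all $i$. Let $p=N\theta+\eta+c\cdot\hgt$ be the point of this line at which $x$ has excess $0$. Then $|c|\le|d|+1$.

Consider a monomial occurring in $x$, and an initial subproduct of it, of degree $(\ul,d')$. The factors of negative $p$-excess come first, and the total excess is $0$. Hence $d'\le p(\ul)$. By orthogonality the monomial pairs nontrivially with $x$, so \eqref{eq:bound} gives
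\[
  -C_x\le d'\le N\theta(\ul)+(|d|+2)|\uk|.
\]
Only finitely many $\ul$ are possible. For $N$ large we therefore get $\theta(\ul)\ge0$. If $\theta(\ul)>0$ for some initial subproduct, the monomial lies in $\CL^\theta$. Otherwise $\theta$ vanishes on the weights of all its factors.

(b) Let $\theta(\ul)>0$. Choose $c>0$ such that $\theta'=\theta-c\cdot\hgt$ vanishes on $\ul$. By (a), $\CL_{\ul}$ lies in the sum of the $\CL_\beta\CL$ with $\theta'(\beta)=0$ and the $\CL_{\ul'}\CL$ with $\theta'(\ul')>0$ and $|\ul'|<|\ul|$. Here $\theta(\beta)>0$ and $\theta(\ul')>0$, so the claim follows by induction on $|\ul|$.
\end{proof}

\begin{Lem}\label{lem:wall}
Suppose that $\beta$ is the only positive root on which $\theta$ vanishes. Then $\BA\CE_\pi+\CL^\theta$ is the same for all panels $\pi\subset H_{\beta,s}$.
\end{Lem}

\begin{proof}
By symmetry, it suffices to show that $\CE_{\pi'}\in\BA\CE_\pi+\CL^\theta$ when $\pi$ and $\pi'$ are adjacent to a common face of codimension two. By \eqref{eq:rank2}, $\CE_{\pi'}\in\Theta_w(\bff^\vee)$. Expand it in the basis given by the reduced word that produces $\CE_\pi$. By Lemma~\ref{lem:reorder}, we may put the factors with $\theta>0$ first. A monomial of degree $(\beta,s)$ other than $\CE_\pi$ has no factor of weight $\beta$. So it has a factor with $\theta>0$, and it lies in $\CL^\theta$.
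\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:pbwd}(a,b)]
A convex order $\beta_1<\dots<\beta_n$ comes from a reduced word for the longest element of $W$~\cite{Pap94}. Equivalently, it comes from a minimal gallery from the antidominant to the dominant chamber. A general point $\theta_j$ of the $j$-th wall crossed is positive on $\beta_1,\dots,\beta_{j-1}$, zero on $\beta_j$, and negative on the remaining positive roots. Put $\theta_{n+1}=\hgt$ and $\CI_j=\CL^{\theta_j}$. Let $B_j=\bigoplus_{m\ge0}\CL_{m\beta_j}$. Lemma~\ref{lem:key}(b) and the definition of $\CL^\theta$ give
\[
  \CI_1=0,\qquad \CI_{j+1}=\CI_j+\CL_{\beta_j}\CL,\qquad \CL=\BA+\CI_{n+1},\qquad B_j\CI_j\subset\CI_j.
\]

Fix a choice of root vectors. Let $x_{\beta_j,s}\in\BA^\times\CE_{\beta_j,s}+\CI_j$ be any elements of degrees $(\beta_j,s)$. Let $M_j$ be the $\BA$-span of the ordered monomials in the $x_{\beta_j,s}$, $s\in\BZ$. Put $Y_j=M_jM_{j+1}\cdots M_n$ and $Y_{n+1}=\BA$. Every generic line crosses the $H_{\beta_j,s}$ in increasing order of $s$. So Lemmas~\ref{lem:key}(a) and~\ref{lem:wall} give $B_j\subset M_j+\CI_j$.

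We claim that $\CL=Y_j+\CI_j$, and argue by descending induction. The claim for $j+1$ reads $\CL=Y_{j+1}+\CI_j+\CL_{\beta_j}\CL$. Substitute this equality into its last term repeatedly. In each weight the process stops, and we get
\[
  \CL=B_jY_{j+1}+\CI_j=Y_j+\CI_j.
\]
For $j=1$ this says that the ordered monomials in the $x_{\beta,s}$ span $\CL$. We also get $\CI_{j+1}=\CI_j+\CL_{\beta_j}B_jY_{j+1}$. By induction on $j$, it follows that
\begin{equation}\label{eq:ideal}
  \text{$\CI_j$ is spanned by the ordered monomials whose first root is smaller than $\beta_j$.}
\end{equation}

Take $x_{\beta,s}=\CE_{\beta,s}$. Since $\CU\subset\CL$, we obtain $\CU=\CL$, and Theorem~\ref{thm:main} follows from Proposition~\ref{prop:LS}. Theorem~\ref{thm:pbwd}(a) is then Lemma~\ref{lem:reorder}. The first assertion of Theorem~\ref{thm:pbwd}(b) follows from \eqref{eq:indep}.

For the second assertion, note that an ordered monomial of weight $\beta_j$ with at least two factors starts with a root smaller than $\beta_j$. By \eqref{eq:ideal}, the component of degree $(\beta_j,s)$ of $\CL/\CI_j$ is thus free on $\CE_{\beta_j,s}$. If the ordered monomials in the $x_{\beta,s}$ span $\CL$, then $x_{\beta_j,s}$ generates this component, so its coefficient is a unit. Conversely, if all the coefficients are units, the monomials span by the argument above. They are linearly independent by Subsection~\ref{ssec:limit}, because $x_{\beta,s}/\langle1\rangle_{v_\beta}\in\BA^\times E_{\beta,s}+\epsilon\bU_\CO$.
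\end{proof}

\subsection{Nonconvex orders}

We first compute how a root vector changes, to first order in $\epsilon$.

\begin{Lem}\label{lem:first}
Let $\beta=\alpha+\gamma$ with $\alpha,\beta,\gamma\in\Delta^+$, and let $\pi,\pi'\subset H_{\beta,s}$ be panels. Let $a$ be an integer with $p'(\alpha)<a<p(\alpha)$ for $p\in\pi$ and $p'\in\pi'$. Then
\[
  E_\pi=uE_{\pi'}+\epsilon\xi,\qquad u\in\CO^\times,\quad \xi\in\bU_\CO,
\]
where $\xi$ modulo $\epsilon$ has PBW degree two, and its quadratic part contains $X_{\alpha,a}X_{\gamma,s-a}$ with a nonzero coefficient.
\end{Lem}

\begin{proof}
Expand $E_{\pi'}$ in ordered monomials in the vectors $E$ of a generic line through $\pi$. Since $\CE_{\pi'}\in\CL$, a monomial with $m$ factors has coefficient in $\epsilon^{m-1}\CO$. The coefficient of $E_\pi$ is a unit of $\CO$, because $E_{\pi'}\notin\epsilon\bU_\CO$. This proves everything except the nonvanishing.

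Let $y$ and $y'$ be the root vectors of the line of degrees $(\alpha,a)$ and $(\gamma,s-a)$. The first comes before $\pi$ and the second after it, so $yy'$ is an ordered monomial. Its coefficient is $(E_{\pi'},yy')/(yy',yy')$, which lies in $\epsilon\,(\CE_{\pi'},yy')\,\CO^\times$. The $p'$-excess of $y'$ is $p'(\alpha)-a<0$, so $(\CE_{\pi'},y'y)=0$. Moreover, $yy'-y'y\in\BQ^\times E_{\pi'}+\epsilon\bU_\CO$, because $[X_{\alpha,a},X_{\gamma,s-a}]\ne0$. Since $(\CE_{\pi'},E_{\pi'})\doteq1$ and $(\CE_{\pi'},\bU_\CO)\subset\CO$, we conclude that $(\CE_{\pi'},yy')\in\CO^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pbwd}(c)]
There are positive roots with $\beta=\alpha+\gamma$ and either $\beta<\alpha<\gamma$ or $\gamma<\alpha<\beta$. We treat the first case. For the second, reverse all products and all comparisons of roots below.

Call a choice of root vectors \emph{admissible} if it is obtained from the given one by translating each $\pi_{\beta,s}$ by some $\lambda_s\in P$ with $\lambda_s(\beta)=0$. Suppose that the ordered monomials span $U$ for every admissible choice. By \eqref{eq:indep}, they then form an $\CO$-basis of $\bU_\CO$.

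Let $x=E_{\beta,0}E_{\alpha,0}$, formed with the given choice. A monomial of weight $\beta+\alpha$ has at most one factor of weight $\beta$. For any admissible choice, the \emph{$s$-part} of $x$ is the sum of the terms of its expansion that contain $E_{\beta,s}$. We will construct integers $0=s_0<s_1<\cdots$ and admissible choices $\Pi_0,\Pi_1,\dots$, where $\Pi_{n+1}$ differs from $\Pi_n$ only at $(\beta,s_n)$. They will satisfy, with respect to $\Pi_n$,
\begin{equation}\label{eq:part}
  (\text{$s_m$-part of $x$})\in\BQ^\times\epsilon^mE_{\beta,s_m}E_{\alpha,-s_m}+\epsilon^{m+1}\bU_\CO\qquad\text{for all }m\le n.
\end{equation}

Let $\Pi_0$ be the given choice. Suppose that $\Pi_n$ has been constructed, and let $\pi$ be its panel at $(\beta,s_n)$. Choose $s_{n+1}>s_n$ so large that the $s_{n+1}$-part of $x$ is zero and $a:=-s_{n+1}<p(\alpha)$ on $\pi$. As $\alpha$ and $\beta$ are linearly independent, $\pi$ has a translate $\pi'\subset H_{\beta,s_n}$ on which $p'(\alpha)<a$. Replace $\pi$ by $\pi'$ to get $\Pi_{n+1}$.

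Substitute $E_\pi=uE_{\pi'}+\epsilon\xi$ from Lemma~\ref{lem:first} into the expansion of $x$. The coefficients of the $s_n$-part are multiplied by $u$, and there appears an extra term in
\[
  \BQ^\times\epsilon^{n+1}\xi E_{\alpha,-s_n}+\epsilon^{n+2}\bU_\CO.
\]
Thus \eqref{eq:part} persists for $m\le n$. To obtain it for $m=n+1$, we reorder $\xi E_{\alpha,-s_n}$ modulo $\epsilon$.

Modulo $\epsilon$, the element $\xi$ is a combination of $X_{\beta,s_n}$ and of monomials $X_{\alpha',b}X_{\gamma',s_n-b}$ with $\alpha'<\gamma'$ and $\alpha'+\gamma'=\beta$. The term $X_{\beta,s_n}$ does not contribute to the $s_{n+1}$-part. When $X_{\alpha,-s_n}$ is moved to the left through one of the other monomials, a factor of weight $\beta$ can arise only from a commutator with a factor of weight $\gamma$. Since $\alpha<\gamma$, this happens exactly when $(\alpha',\gamma')=(\alpha,\gamma)$. In that case it produces a nonzero multiple of $X_{\beta,-b}X_{\alpha,b}$. So only $b=a$ contributes to the $s_{n+1}$-part, and Lemma~\ref{lem:first} gives \eqref{eq:part} for $m=n+1$.

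Each panel is changed at most once, so the $\Pi_n$ converge to an admissible choice. The expansion of $x$ for this choice is finite. It is therefore also the expansion for $\Pi_n$ for all large $n$. But by \eqref{eq:part}, the latter has at least $n+1$ terms. This contradiction completes the proof.
\end{proof}

\end{document}
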